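\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.4cm,bottom=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\wre}{\operatorname{wr}}
\newcommand{\End}{\operatorname{End}}

\title{On the structure of axial algebras of Jordan type half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
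\maketitle

\begin{abstract}
We prove a structure theorem for all finitely generated connected primitive axial algebras of Jordan type $\frac12$ over an algebraically closed field of characteristic $0$, with no assumption on the radical. Suppose that such an algebra is not Jordan. Then, modulo an ideal whose elements behave as in a Jordan algebra, it is a factor of a Matsuo algebra, of an algebra built from a Moufang loop with a trace-like function, or of an algebra built from one of six exceptional reflection groups. The ideal is zero unless the simple factor of the algebra is Jordan. As a corollary, we determine which Matsuo algebras of symmetric, classical and Fischer groups are rigid.
\end{abstract}

\section{Introduction}

Hall, Rehren, and Shpectorov~\cite{hrs} defined axial algebras of Jordan type so as to cover two classes by one set of axioms: Jordan algebras generated by primitive idempotents, and the algebras that Matsuo~\cite{Matsuo} attached to $3$-transposition groups. The central problem of the subject is to find all algebras satisfying these axioms. An account of the area and its open questions is given in \cite{survey,questions}.

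Let $A$ be a commutative algebra over a field $\F$ of characteristic other than two, and let $\eta\in\F\setminus\{0,1\}$. We write $L_a$ for multiplication by $a$ and $A_\lambda(a)$ for its $\lambda$-eigenspace. A nonzero idempotent $a$ is an {\it axis} if
$$A=\F a\oplus A_0(a)\oplus A_\eta(a),\quad A_0(a)^2\subseteq A_0(a),\quad A_0(a)A_\eta(a)\subseteq A_\eta(a),\quad A_\eta(a)^2\subseteq \F a\oplus A_0(a).$$
Thus our axes are always primitive. An {\it algebra of Jordan type $\eta$} is an algebra generated by axes. The {\it Miyamoto involution} $\tau_a\colon x\mapsto x^a$ is the automorphism that negates $A_\eta(a)$ and fixes $\F a\oplus A_0(a)$. Every algebra of Jordan type has a unique symmetric bilinear form, the {\it Frobenius form}, with $(xy,z)=(x,yz)$ and $(a,a)=1$ for all axes $a$ \cite{hss2}. The algebra is {\it connected} if its generating axes form a connected graph under the relation $(a,b)\neq0$. In that case the radical $A^\perp$ of the form is the largest proper ideal~\cite{kms}.

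For $\eta\neq\frac12$, all algebras of Jordan type are factors of Matsuo algebras \cite{hrs,hss}. For $\eta=\frac12$, it was conjectured that each connected algebra is either Jordan or a factor of a Matsuo algebra \cite{GS}, \cite[Conjecture~4.3]{survey}. Algebras generated by three axes are Jordan \cite{GS}, and those generated by four have dimension at most $81$ \cite{DRS}. The overlap of the two classes was found by De Medts and Rehren \cite{DMR} and by Gorshkov, Mamontov, and Staroletov \cite{GMS}. The closest results to ours settle the two extreme cases. Gorshkov, Shpectorov, and Staroletov \cite{GSS} introduced solid subalgebras and proved that, in characteristic $0$, an algebra with finitely many axes is a factor of a Matsuo algebra. Desmet \cite{Des} proved that an algebra is Jordan if all its $2$-generated subalgebras are solid, and in \cite{Des2} he determined the Matsuo algebras in which solid and non-solid subalgebras with infinitely many idempotents coexist.

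In this paper we treat the general case. We assume neither that the algebra is simple nor that it is finite-dimensional, and most of the work concerns its radical.

To state the result we need three families of algebras, which are constructed in Section~\ref{sec:families}. An algebra of Jordan type $\frac12$ is spanned by a set $X$ of axes, and
\begin{equation}\label{eq:product}
ab=(a,b)a+\tfrac14(b-b^a).
\end{equation}
Conversely, if suitable involutions $\tau_a$ and values $(a,b)$ are prescribed on an abstract set $X$, then this formula defines an algebra. For Matsuo algebras, $X$ is a class of $3$-transpositions. In our families, each $3$-transposition is replaced by a copy of a Moufang loop $T$, and the form on this copy is given by a {\it cubic function}. By this we mean a function $c\colon T\to\F$ such that $c(1)=2$ and, for all $r,s,t\in T$,
\begin{equation}\label{eq:cubic}
\begin{gathered}
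c(t^{-1})=c(t),\qquad c(st)=c(ts),\qquad c((rs)t)=c(r(st)),\\
c(st^2)-c(st^{-1})=(1+c(t))\,(c(st)-c(s)).
\end{gathered}
\end{equation}

We call an ideal $K$ of $A$ {\it marginal} if $[L_u,L_x]$ is a derivation of $A$ for all $u\in K$ and $x\in A$. By Desmet's theorem, $A$ is Jordan exactly when it is a marginal ideal of itself.

\begin{theorem}\label{t:main}
Let $\F$ be an algebraically closed field of characteristic $0$, and let $A$ be a connected algebra of Jordan type $\frac12$ over $\F$ generated by finitely many axes. If $A$ is not a Jordan algebra, then it has a marginal ideal $K\subseteq A^\perp$ such that $A/K$ is a factor of one of the following algebras.
\begin{enumerate}[$(i)$]
\item The Matsuo algebra $M_{1/2}(G,D)$ of a finite connected $3$-transposition group.
\item $M_n(T,c)$, where $n\geq3$, $T$ is a Moufang loop that is a group if $n\geq4$, and $c$ is a cubic function on $T$.
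\item $M(\Phi,T,c)$, where $\Phi$ is a root system of type $E_6$, $E_7$, or $E_8$, and $T=T_0$ or $T_0\times\{\pm1\}$ for a $\Q$-vector space $T_0$. Here $c=2$ on $T_0$ and $c=-2$ outside $T_0$.
\item $M(W,V)$, where $W$ is one of the complex reflection groups $G_{33}$ and $G_{34}$ or the quaternionic reflection group $W(U)$, and $V$ is a direct sum of copies of its natural module.
\end{enumerate}
Moreover, every algebra in $(i)$--$(iv)$ is a connected algebra of Jordan type $\frac12$.
\end{theorem}

Our second theorem controls the ideal $K$.

\begin{theorem}\label{t:second}
In Theorem~{\em\ref{t:main}}, the ideal $K$ can be chosen so that the following statements hold.
\begin{enumerate}[$(i)$]
\item If $A/A^\perp$ is not a Jordan algebra, then $K=0$. Thus $A$ itself is a factor of one of the listed algebras.
\item If $I$ is the smallest ideal such that $A/I$ is a Jordan algebra, then $IK=0$. Thus, modulo the ideal $I\cap K$ of square zero, $A$ is a subdirect product of a Jordan algebra and a factor of one of the listed algebras.
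\end{enumerate}
\end{theorem}

The list contains algebras that are neither Jordan nor factors of Matsuo algebras, and $K$ can be nonzero (see Section~\ref{sec:examples}). So the conjecture above has to be modified, and Theorems~\ref{t:main} and~\ref{t:second} show how. They have two limitations. The pair $(T,c)$ in item $(ii)$ of Theorem~\ref{t:main} is a parameter, and we do not list the solutions of \eqref{eq:cubic}. We also do not determine the ideal $I\cap K$.

The following corollary shows that the groups found in \cite{GMS} are exactly those for which new radicals appear. We call $M=M_{1/2}(G,D)$ {\it rigid} if it has the following property: whenever an algebra $A$ is generated by axes $a_d$, $d\in D$, and some homomorphism $A\to M/M^\perp$ takes each $a_d$ to the image of $d$, the map $d\mapsto a_d$ extends to a homomorphism $M\to A$.

\begin{cor}\label{c:rigid}
Let $\F$ be as in Theorem~{\em\ref{t:main}}, and let $(G,D)$ be one of the symmetric, classical, or sporadic $3$-transposition groups listed in Theorem~{\em\ref{t:CH}}. Then $M=M_{1/2}(G,D)$ is rigid if and only if $M/M^\perp$ is not a Jordan algebra.
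\end{cor}

Our proofs rely on the classification of $3$-transposition groups, on the main theorem of \cite{GMS}, and on the results about solid subalgebras in \cite{GSS,Des}. These are recalled in Sections~\ref{sec:groups} and~\ref{sec:solid}. The idea of studying the geometry of all axes was proposed in \cite{survey,GSS}. In Section~\ref{sec:blocks} we use it to partition a spanning set of axes into blocks indexed by $3$-transpositions. The ideal $K$ is spanned by the products of orthogonal blocks, and Section~\ref{sec:marginal} shows that it is marginal. In Section~\ref{sec:split} we introduce coordinates on $A/K$. For symmetric groups this step adapts the correspondence between Moufang loops and groups with triality \cite{Doro,Hall19} and Hall's characterization of wreath products \cite{Hall06}. The proofs are completed in Section~\ref{sec:proof}.

\section{Preliminaries: 3-transposition groups}\label{sec:groups}

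Let $(G,D)$ be a $3$-transposition group, so that $D$ is a normal generating set of involutions and $|de|\leq3$ for $d,e\in D$. It is {\it connected} if $D$ is a single class. We call the elements of $D$ {\it points}. Two points are {\it collinear}, written $d\sim e$, if $|de|=3$, and {\it orthogonal}, written $d\perp e$, if $|de|=2$. The set of points orthogonal to $d$ is denoted by $d^\perp$. The {\it lines} of the {\it Fischer space} $D$ are the triples $\{d,e,d^e\}$ with $d\sim e$. A {\it subspace} is a subset containing every line that it meets in two points.

Two intersecting lines generate either the six-point space of $\Sym(4)$ or an affine plane with nine pairwise collinear points. The word {\it plane}, used alone, will always mean the former. Each point of a plane is orthogonal to exactly one other point of it. If $d\perp e$ and $f$ is collinear with both, then $d,e,f$ generate a plane. In a subspace of type $\Sym(m)$ we write $ij$ for the transposition $(i,j)$.

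\begin{theorem}{\em\cite{Fischer,CH}}\label{t:CH}
A $3$-transposition group generated by finitely many of its points is finite. If $(G,D)$ is finite and connected with $|D|>1$, then $G$ maps onto the central factor of one of the following groups, with $D$ mapping onto its class of $3$-transpositions:
\begin{center}
$\Sym(n)$ with $n=3$ or $n\geq5$;\quad $\Sp_{2m}(2)$ with $m\geq3$;\quad $\Ort^\epsilon_{2m}(2)$ with $m\geq3$ and $(m,\epsilon)\neq(3,+)$;\\
$\SU_m(2)$ with $m\geq4$;\quad ${}^+\Omega_m^\epsilon(3)$ with $m\geq6$;\quad $\Fi_{22}$, $\Fi_{23}$, $\Fi_{24}$.
\end{center}
\end{theorem}

We call these groups, taken modulo their centers, {\it reduced}. The second statement is read off from the list in \cite[Theorem~5.3]{Spectra}. Note that $\Sym(4)$, $\SU_3(2)'$, and $\operatorname{P\Omega}_8^+(q):\Sym(3)$ with $q=2,3$ map onto $\Sym(3)$. The two groups ${}^+\Omega_5^\pm(3)$ have the central types of $\Ort_6^-(2)$ and $\SU_4(2)$.

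The Matsuo algebra $M_{1/2}(G,D)$ has basis $D$. Its product is given by \eqref{eq:product}, where $(d,e)$ equals $1$, $0$, or $\frac14$ according as $|de|$ equals $1$, $2$, or $3$.

\begin{theorem}{\em\cite[Theorem~1.1 and Proposition~5.1]{GMS}}\label{t:GMS}
Let $(G,D)$ be a reduced group and let $M=M_{1/2}(G,D)$ over a field of characteristic $0$. Then $M$ has a nonzero Jordan factor if and only if $M/M^\perp$ is Jordan. This happens if and only if $G$ is symmetric or appears in the following table.
\end{theorem}

\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$G$ & $\Ort_6^-(2)$ & $\Sp_6(2)$ & $\Ort_8^+(2)$ & $\SU_4(2)$ & ${}^+\Omega_6^-(3)$ & $\SU_5(2)$\\ \hline
$\dim M/M^\perp$ & $21$ & $28$ & $36$ & $25$ & $36$ & $45$\\
reflection group & $W(E_6)$ & $W(E_7)$ & $W(E_8)$ & $G_{33}$ & $G_{34}$ & $W(U)$\\ \hline
\end{tabular}
\end{center}

We call these six groups {\it exceptional}. The last row gives a reflection group whose reflections form the same Fischer space \cite{ST,Cohen,Atlas}. The groups $G_{33}$, $G_{34}$, and $W(U)$ act on Hermitian spaces $C^5$, $C^6$, and $C^5$, where $C$ is $\Q(\sqrt{-3})$ in the first two cases and the algebra of rational Hamilton quaternions in the third. This space, regarded over $\Q$, is the {\it natural module}. The Fischer spaces of these three groups contain that of $\SU_3(2)'$, which is an affine plane.

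\begin{lem}\label{l:reduced}
Let $(G,D)$ be a reduced group other than $\Sym(3)$.
\begin{enumerate}[$(i)$]
\item $G$ is transitive on ordered pairs of collinear points and on ordered pairs of orthogonal points. Any two points lie in a subspace of type $\Sym(5)$. If $G$ is not symmetric, then every point is collinear with three mutually orthogonal points.
\item Any two lines through a point $f$ are joined by a chain of lines through $f$ in which consecutive members lie in a common plane.
\item If $G\neq\SU_4(2)$ and $e\sim f$, then $e^\perp$ is generated by $H=e^\perp\cap f^\perp$ and any point of $e^\perp\setminus H$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement of $(i)$ is the rank $3$ property of these groups \cite{Fischer}. If $G$ is not symmetric, then $D$ contains the space of $\Ort_6^-(2)$ or of $\SU_4(2)$. Both contain subspaces of types $\Sym(6)$ and $W(D_4)$, and the rest of $(i)$ follows.

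For $(iii)$ it suffices to show that $\langle H\rangle$ is transitive on $e^\perp\setminus H$. This and $(ii)$ are clear for symmetric groups. In the first two classical cases below, $E$ is the orthogonal complement of $\langle e,f\rangle$ in the natural module.

Let $G$ be $\Sp_{2m}(2)$ or $\Ort_{2m}^\epsilon(2)$. Then $D$ consists of the nonzero or the nonsingular vectors, respectively. It contains no affine planes, so $(ii)$ holds. The set $e^\perp\setminus H$ consists of the vectors $e+v$, where $v\in E$ is nonzero, and singular in the orthogonal case. The group $\langle H\rangle$ is $\Sp(E)$ or $\Ort(E)$, except that it is $\Sym(3)\times\Sym(3)$ for $G=\Ort_6^-(2)$. In each case it is transitive on these vectors.

Let $G=\SU_m(2)$, so that $D$ consists of the isotropic points. The lines through $f$ correspond to the $2$-spaces $\langle f,e+v\rangle$ with $v\in E$. The lines corresponding to $v$ and $v'$ lie in a plane if $v-v'$ is isotropic. Since isotropic vectors span $E$, we obtain $(ii)$. The set $e^\perp\setminus H$ consists of the points $\langle e+v\rangle$, where $v\in E$ is nonzero and isotropic. For $m\geq5$, the group $\langle H\rangle$ is $\SU(E)$ or $\SU_3(2)'$, and it is transitive on these vectors.

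Let $G={}^+\Omega_m^\epsilon(3)$, so that $D$ consists of the points spanned by vectors of norm $1$. The lines through $f$ are the sets $\{f,f+r,f-r\}$, where $\langle r\rangle$ is a singular point orthogonal to $f$. Two of them lie in a plane if $(r,r')\neq0$. The non-orthogonality graph on singular points is connected, so $(ii)$ holds. Now write $f=e+r$. The set $e^\perp\setminus H$ is represented by the vectors $w$ with $(w,e)=0$ and $(w,w)=(w,r)=1$, and such a vector is determined by its class modulo $\langle r\rangle$. For $h\in H$, the product of the reflections in $h$ and $h+r$ sends $w$ to $w+h$ modulo $\langle r\rangle$. These vectors $h$ span $\langle e,r\rangle^\perp/\langle r\rangle$, because this space is nondegenerate of dimension $m-3\geq3$. Transitivity follows.

Finally, let $G$ be $\Fi_{22}$, $\Fi_{23}$, or $\Fi_{24}$. Then $C_G(f)=\langle f,f^\perp\rangle$ is transitive on the lines through $f$. If $\ell$ is such a line and $g\in f^\perp$, then $\ell$ and $\ell^g$ coincide or lie in a plane. This gives $(ii)$. The group $C_G(e)/\langle e\rangle$ is $\operatorname{PSU}_6(2)$, $\Fi_{22}$, or $\Fi_{23}$. The image of $\langle H\rangle$ in it is the maximal subgroup $\operatorname{PSU}_4(3):2$, $\Omega_7(3)$, or $\operatorname{P\Omega}_8^+(3):\Sym(3)$, respectively \cite{Atlas}. A point $d\in e^\perp\setminus H$ does not map into this subgroup, since $f^d\notin\{f,f^e\}$. Hence $\langle H,d\rangle$ is transitive on $e^\perp$, and $(iii)$ follows.
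\end{proof}

\section{Preliminaries: solid subalgebras}\label{sec:solid}

From now on, $\F$ is algebraically closed of characteristic $0$ and $A$ is an algebra of Jordan type $\frac12$ over $\F$. A set of axes is {\it closed} if it is invariant under the Miyamoto involutions of its members. A closed generating set spans $A$, the Frobenius form is invariant under automorphisms, and \eqref{eq:product} holds for every axis $a$ and every $b\in A$ \cite{hss,hss2}. Comparing $ab$ with $ba$ for two axes, we obtain
\begin{equation}\label{eq:relation}
b^a-a^b=(1-4(a,b))(b-a).
\end{equation}
In particular, if $(a,b)=\frac14$, then $b^a=a^b$ and $(\tau_a\tau_b)^3=1$. If $(a,b)=0$, then $b^a=b-4ab$ and $(b,b^a)=1$.

\begin{lem}{\em\cite[Section~3]{Des}}\label{l:curves}
Let $a$ and $b$ be distinct axes with $(a,b)\neq0$. The subalgebra they generate is spanned by $a$, $b$, and $ab$. Its primitive idempotents form one of the following families.
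\begin{enumerate}[$(i)$]
\item If $(a,b)\neq1$, then they are $a_\lambda=\lambda v_1+v_0+\lambda^{-1}v_{-1}$ with $\lambda\in\F^\times$, for some fixed vectors $v_i$. Here $a=a_1$ and $(a,a_\lambda)=\frac14(\lambda+\lambda^{-1}+2)$.
\item If $(a,b)=1$, then they are $a_\lambda=a+\lambda v+\lambda^2v^2$ with $\lambda\in\F$, where $v=2(ab-a)$. Here $b=a_1$, $(a_\lambda,a_\mu)=1$, and $a_\lambda^{\,a_\mu}=a_{2\mu-\lambda}$.
\end{enumerate}
\end{lem}

A subalgebra generated by two axes is {\it solid} if all its primitive idempotents are axes of $A$. For $x,y,z,w\in A$ and $\delta=[L_x,L_y]$, put
$$\omega(x,y;z,w)=\delta(zw)-\delta(z)w-z\delta(w).$$
This expression is skew in $x,y$ and symmetric in $z,w$. We write $\omega(x,y)$ for the bilinear map $\omega(x,y;\cdot,\cdot)$. Thus $\omega(x,y)=0$ means that $[L_x,L_y]$ is a derivation.

\begin{theorem}{\em\cite[Theorems~1 and~2]{GSS}, \cite[Theorems~1.1--1.3]{Des}}\label{t:solid}
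Two axes $a$ and $b$ generate a solid subalgebra if and only if $\omega(a,b)=0$. This is always the case if $(a,b)\neq\frac14$. The algebra $A$ is Jordan if and only if $\omega$ is identically zero.
\end{theorem}

\begin{lem}\label{l:omega}
Let $a,b$ be axes and $x,y,z,w\in A$.
\begin{enumerate}[$(i)$]
\item $\omega(x,y;z,w)=\omega(x,z;y,w)+\omega(z,y;x,w)$.
\item $\omega(a,x^a)=-\omega(a,x)$.
\item If $(a,b)=\frac14$, then $\omega(a,b)=\omega(b,a^b)=\omega(a^b,a)$.
\item $(\omega(x,y;a,w),a)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The expression $S(x;y,z,w)=y(x(zw))+z(x(yw))+w(x(yz))$ is symmetric in $y,z,w$. Expanding, we find that $\omega(x,y;z,w)=S(y;x,z,w)-S(x;y,z,w)$. This gives $(i)$.

Multiplication by $x+x^a\in\F a\oplus A_0(a)$ preserves the eigenspaces of $L_a$, so it commutes with $L_a$. This gives $(ii)$, and $(iii)$ follows since $a^b=b^a$.

The operator $\delta=[L_x,L_y]$ is skew-adjoint, so the left side of $(iv)$ equals $(w,\delta(a)-2a\delta(a))$. If $x\in A_\lambda(a)$ and $y\in A_\mu(a)$, then $\delta(a)=(\mu-\lambda)xy\in A_{1/2}(a)$. This proves $(iv)$.
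\end{proof}

\section{Three families of algebras}\label{sec:families}

The following notion is that of an axet \cite{axets} with a form added. A {\it Jordan axet} is a set $X$ with permutations $\tau_a\colon b\mapsto b^a$, for $a\in X$, and a symmetric bilinear form on the vector space $\F X$. We require that, for all $a,b,x\in X$,
$$\tau_a^2=1,\qquad a^a=a,\qquad \tau_{a^b}=\tau_b\tau_a\tau_b,\qquad (a,a)=1,\qquad (a^x,b^x)=(a,b),$$
and that the element $\rho(a,b)=b^a-a^b-(1-4(a,b))(b-a)$ lies in the radical of the form. Let $R$ be the span of all $\rho(a,b)$, and put $M(X)=\F X/R$.

\begin{prop}\label{p:universal}
Formula \eqref{eq:product} makes $M(X)$ an algebra of Jordan type $\frac12$, in which the elements of $X$ are axes with the prescribed involutions and form. Conversely, a closed spanning set $X$ of axes of $A$ is a Jordan axet, and $A$ is a factor of $M(X)$.
\end{prop}
\begin{proof}
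Define a bilinear product on $\F X$ by \eqref{eq:product}. Since $R$ is $\tau_a$-invariant and lies in the radical, $aR\subseteq R$. Also, $ab-ba=-\frac14\rho(a,b)$. Hence $M(X)$ is a commutative algebra on which the $\tau_a$ act as automorphisms, and the form descends to it.

The operator $L_a$ is $\frac12$ on the $(-1)$-eigenspace of $\tau_a$, is $1$ on $a$, and is $0$ on the fixed vectors orthogonal to $a$. It is self-adjoint, so $(xy,z)=(x,yz)$ for all $x,y,z$. If $x$ and $y$ are $0$-eigenvectors, then $xy$ is fixed by $\tau_a$ and $(a,xy)=(ax,y)=0$. So $xy$ is a $0$-eigenvector. The other conditions in the definition of an axis hold because $\tau_a$ is an automorphism. The converse follows from \eqref{eq:product} and \eqref{eq:relation}.
\end{proof}

In each of the three constructions below, $X$ is a union of blocks $X_d$ indexed by the points of a connected Fischer space. Let $a\in X_d$ and $b\in X_e$. If $d\perp e$, then $a^b=a$ and we put $(a,b)=0$. If $d\sim e$, then $a^b=b^a$ and we put $(a,b)=\frac14$. In both cases $\rho(a,b)=0$. If $d=e$, then $\rho(a,b)$ is orthogonal to every other block, because its coefficients sum to zero. So the condition on $\rho$ has to be checked only inside a block.

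\medskip\noindent{\bf The algebras $M_n(T,c)$.}
Let $n\geq3$. Let $T$ be a Moufang loop, which is a group if $n\geq4$, and let $c$ be a cubic function on $T$. The set $X_n(T,c)$ consists of the symbols $[i,j,t]$, where $t\in T$ and $i\neq j$ lie in $\{1,\ldots,n\}$, with the identification $[i,j,t]=[j,i,t^{-1}]$. For distinct $i,j,k,l$ put
$$[i,j,s]^{[j,k,t]}=[i,k,st],\qquad [i,j,s]^{[i,j,t]}=[i,j,ts^{-1}t],\qquad [i,j,s]^{[k,l,t]}=[i,j,s],$$
$$([i,j,s],[i,j,t])=\tfrac14(c(s^{-1}t)+2).$$
If $T$ is a group, then the first line describes conjugation on a class of involutions in $T\wre\Sym(n)$. If $n=3$, then the Moufang identity $(tx)(yt)=(t(xy))t$ shows that each $\tau_a$ permutes the triples $\{[1,2,s],[2,3,t],[1,3,st]\}$. It is the only such permutation that fixes $a$ and swaps the other two members of each triple containing $a$. So $\tau_{a^b}=\tau_b\tau_a\tau_b$ in both cases.

By the first line of \eqref{eq:cubic}, the function $c(s^{-1}t)$ is unchanged when $s$ and $t$ are both inverted, or both multiplied on the same side by one element. Hence the form is invariant. The second line of \eqref{eq:cubic} says that $\rho([1,2,1],[1,2,t])$ is orthogonal to $[1,2,s^{-1}]$. Thus $X_n(T,c)$ is a Jordan axet. Its algebra is $M_n(T,c)$.

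\medskip\noindent{\bf The algebras $M(\Phi,T,c)$.}
Let $\Phi$ be an irreducible simply laced root system with roots of norm $2$. Let $T$ be an abelian group with a cubic function $c$. The set $X(\Phi,T,c)$ consists of the symbols $[\alpha,t]=[-\alpha,t^{-1}]$ with $\alpha\in\Phi$ and $t\in T$. Put
$$[\beta,s]^{[\alpha,t]}=[\beta-k\alpha,\,st^{-k}]\ \text{ for }k=\langle\beta,\alpha\rangle,\qquad ([\alpha,s],[\alpha,t])=\tfrac14(c(s^{-1}t)+2).$$
The maps $\tau_a$ are induced by reflections of $\mathbb{Z}\Phi\times T$, and each block is the same as in the previous construction. So this is a Jordan axet. Its algebra is $M(\Phi,T,c)$.

\medskip\noindent{\bf The algebras $M(W,V)$.}
Let $W$ be $G_{33}$, $G_{34}$, or $W(U)$, and let $V$ be a direct sum of copies of its natural module. The set $X(W,V)$ consists of the involutions $dv$ of $W\ltimes V$, where $d$ is a reflection and $v\in V(1-d)$. They act on each other by conjugation, and we put $(dv,dv')=1$. For $d\neq e$, the pair $dv,ev'$ is conjugate under $V$ to the pair $d,e$, since the corresponding roots are linearly independent. The form is constant on each block, so this is a Jordan axet. Its algebra is $M(W,V)$.

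\section{Block decomposition}\label{sec:blocks}

Let $(G,D)$ be a reduced group. A {\it block decomposition} of $A$ over $(G,D)$ is a closed spanning set $X$ of axes together with a partition into nonempty {\it blocks} $X_d$, $d\in D$, that satisfies the following conditions.
\begin{enumerate}[(B1)]
\item If $b\in X_e$, then $X_d^{\,b}=X_{d^e}$.
\item If $a\in X_d$ and $b\in X_e$, then $(a,b)=\frac14$ when $d\sim e$, and $(a,b)=0$ when $d\perp e$.
\item If $a,b\in X_d$ and $(a,b)\notin\{0,\frac14,1\}$, then $(a,\cdot)$ takes every nonzero value on $X_d$.
\item If $a,b\in X_d$ and $(a,b)=1$, then $X_d$ contains axes $a_\lambda$, $\lambda\in\F$, with $a_0=a$, $a_1=b$, $(a_\lambda,a_\mu)=1$, and $a_\lambda^{\,a_\mu}=a_{2\mu-\lambda}$.
\end{enumerate}
A block decomposition of $A$ induces one of every factor of $A$ by an ideal contained in $A^\perp$.

Call two axes $a$ and $b$ {\it adjacent} if $\omega(a,b)\neq0$. Call them {\it equivalent} if they are adjacent to the same axes of $A$.

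\begin{lem}\label{l:equiv}
If two axes $a$ and $b$ are not adjacent and $(a,b)\neq0$, then they are equivalent.
\end{lem}
\begin{proof}
Suppose that an axis $x$ is adjacent to $a$ but not to $b$. By Lemma~\ref{l:curves} and Theorem~\ref{t:solid}, there is a family $p(\lambda)$ of axes that contains $a$ and $b$ and is given by a Laurent polynomial in $\lambda$. If $(b,x)\neq0$, let $q(\mu)$ be such a family containing $b$ and $x$. Otherwise let $q(\mu)=x$.

By Theorem~\ref{t:solid}, the product of $4(p(\lambda),q(\mu))-1$ and $\omega(p(\lambda),q(\mu))$ vanishes identically. The second factor does not, so $(p(\lambda),q(\mu))=\frac14$ for all $\lambda$ and $\mu$. But this function takes the value $(b,b)=1$ in the first case and the value $(b,x)=0$ in the second; a contradiction.
\end{proof}

\begin{prop}\label{p:blocks}
Suppose that $A$ is connected, is generated by a finite set $Y$ of axes, and is not Jordan. Then $A$ has a block decomposition with $Y\subseteq X$. Each block is a union of equivalence classes, and each of these classes meets the closure of $Y$.
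\end{prop}
\begin{proof}
Write $[a]$ for the class of an axis $a$. Adjacency depends only on the classes, and no class is adjacent to itself. Automorphisms of $A$ permute the classes. We determine $[b^a]$.

If $[a]=[b]$, then $[b^a]=[b]$, because $\tau_a$ fixes $a$. If the classes are distinct and not adjacent, then $(a,b)=0$ by Lemma~\ref{l:equiv}. Then $(b,b^a)=1$, so $[b^a]=[b]$ by the same lemma. If the classes are adjacent, then $(a,b)=\frac14$. In this case $b^a=a^b$ is adjacent to both $a$ and $b$, and its class depends only on $[a]$ and $[b]$.

Thus the permutation $\tau_{[a]}$ induced by $\tau_a$ on the set of all classes depends only on $[a]$, and it moves precisely the classes adjacent to $[a]$. Distinct classes therefore give distinct permutations. These commute if the classes are not adjacent, and their product has order $3$ otherwise.

Let $D_0$ be the set of classes that meet the closure of $Y$, and let $X$ be their union. Then $X$ is closed and spans $A$. Two generators that are not orthogonal are equivalent or adjacent. Since $A$ is connected, the permutations $\tau_{[a]}$ with $[a]\in D_0$ are conjugate in the group $G_0$ that they generate. Since $A$ is not Jordan, $D_0$ contains adjacent classes. So $(G_0,D_0)$ is a connected $3$-transposition group with $|D_0|>1$, generated by finitely many points.

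By Theorem~\ref{t:CH}, it maps onto a reduced group $(G,D)$. Let $X_d$ be the union of the classes mapped to $d$. If two points of $D_0$ have distinct images, then their product and its image have the same order. This gives (B1) and (B2).

Finally, let $a,b\in X_d$ be distinct with $(a,b)\notin\{0,\frac14\}$. Then $\omega(a,b)=0$, and $\omega(a,ab)=\frac12\omega(a,b)=0$ by \eqref{eq:product} and Lemma~\ref{l:omega}$(ii)$. So the idempotents $a_\lambda$ of Lemma~\ref{l:curves} are axes that are not adjacent to $a$. Those not orthogonal to $a$ lie in $[a]$ by Lemma~\ref{l:equiv}. This gives (B3) and (B4).
\end{proof}

\section{The marginal ideal}\label{sec:marginal}

Fix a block decomposition of $A$ over $(G,D)$. Let $B_d$ be the span of $X_d$, and let $\Gamma=\langle\tau_a\mid a\in X\rangle$. By \eqref{eq:product}, every $\Gamma$-invariant subspace of $A^\perp$ is an ideal. For $d\perp e$, let $K_{de}$ be the span of the products $ab$ with $a\in X_d$ and $b\in X_e$. Put
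$$K=\sum_{d\perp e}K_{de}.$$
If $G=\Sym(3)$, then $K=0$. So we assume in this section that $G\neq\Sym(3)$.

\begin{lem}\label{l:K}
Let $d\perp e$.
\begin{enumerate}[$(i)$]
\item $K_{de}\subseteq B_d\cap B_e\cap A^\perp$. In particular, $K$ is an ideal.
\item $\omega(K_{de},B_f)=0$ unless $f$ is collinear with both $d$ and $e$.
\item If $\{d,d',d''\}$ is a line in $e^\perp$, then $K_{de}\subseteq K_{d'e}+K_{d''e}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $a\in X_d$ and $b\in X_e$ we have $4ab=a-a^b=b-b^a$. By (B2), the second expression is orthogonal to all blocks other than $X_d$, and the third to all blocks other than $X_e$. This proves $(i)$.

If $f$ is not collinear with both points, then it is orthogonal to one of them, say to $d$. Then $\omega(B_d,B_f)=0$ by Theorem~\ref{t:solid}. This proves $(ii)$.

Take $a'\in X_{d'}$ and put $a''=a^{a'}\in X_{d''}$. Then $\tau_a=\tau_{a'}\tau_{a''}\tau_{a'}$. Each factor preserves $X_e$ and changes its elements only by elements of $K_{d'e}+K_{d''e}$. So $b-b^a$ lies in this sum, which proves $(iii)$.
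\end{proof}

Our aim is to show that $\omega(K,A)=0$. Fix axes $y,z\in X$, and denote by $\bar y,\bar z\in D$ the indices of their blocks. For $d\perp e$ and $f\in D$, call the triple $(d,e;f)$ {\it good} if $\omega(K_{de},B_f;y,z)=0$. We have to show that all triples are good. By Lemma~\ref{l:K}$(ii)$, we need only consider triples that generate a plane.

\begin{lem}\label{l:rules}
The following statements hold.
\begin{enumerate}[$(i)$]
\item For fixed $e$ and $f$, the points $d\in e^\perp$ such that $(d,e;f)$ is good form a subspace, which contains $e^\perp\cap f^\perp$.
\item If $d,e,f$ generate a plane $\pi$, then whether $(d,e;f)$ is good depends only on $\pi$ and $f$. If it is, we say that $f$ is good in $\pi$. The points that are good in $\pi$ form a subspace.
\item Let $\Sigma$ be a subspace of type $\Sym(m)$ with $m\geq5$. A point of $\Sigma$ is good either in all planes of $\Sigma$ containing it or in none. In the first case we say that it is good in $\Sigma$. The points that are good in $\Sigma$ form a subspace.
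\item If $\Sigma$ contains $\bar y$ or $\bar z$, then all points of $\Sigma$ are good in $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement $(i)$ follows from Lemma~\ref{l:K}.

For $x\in X_f$ and $u\in K_{de}$, we have $\omega(u,x)=-\omega(u^x,x)$ and $u^x\in K_{d^fe^f}$. The only orthogonal pairs in $\pi$ that do not contain $f$ are $\{d,e\}$ and $\{d^f,e^f\}$. This proves the first assertion of $(ii)$.

For the second, identify $\pi$ with the space of $\Sym(4)$, and suppose that $12$ and $13$ are good in $\pi$. Take $a\in X_{12}$, $b\in X_{34}$, and $x\in X_{23}$. Put $u=ab$ and $p=a^b=a-4u\in X_{12}$. By Lemma~\ref{l:omega}$(iii)$, we have $\omega(a,x)=\omega(a^x,a)$ and $\omega(p,x)=\omega(p^x,p)$. Subtracting, we get
$$\omega(u,x)=\omega(a^x,u)+\omega(u^x,p).$$
Here $a^x\in X_{13}$ and $u^x\in K_{13,24}$. Both terms on the right vanish at $(y,z)$, so $23$ is good in $\pi$.

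The planes of $\Sigma$ through the point $12$ correspond to the triples $(1k,2l;12)$ with distinct $k,l>2$. For a third index $k'>2$, the line $\{1k,1k',kk'\}$ lies in $(2l)^\perp$, and $kk'\perp12$. By $(i)$, the triples $(1k,2l;12)$ and $(1k',2l;12)$ are both good or both not good. We may change $l$ in the same way. Together with $(ii)$, this proves $(iii)$.

To prove $(iv)$, suppose that $\bar y=12$. Take $x\in X_{13}$ and $u\in K_{14,35}$, and put $y'=y^x\in X_{23}$. Since $35\perp12$ and $14\perp23$, we have $\omega(u,y)=\omega(u,y')=0$. Parts $(i)$ and $(iii)$ of Lemma~\ref{l:omega} give
$$\omega(u,x;y,z)=\omega(y,x;u,z)=\omega(y',y;u,z)=\omega(y',u;y,z)+\omega(u,y;y',z)=0.$$
So $13$ is good in $\Sigma$. By symmetry, so are all points $1k$ and $2k$ with $k>2$. These points generate $\Sigma$.
\end{proof}

\begin{lem}\label{l:generic}
If $G\neq\SU_4(2)$, then all triples are good.
\end{lem}
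\begin{proof}
Let $e\sim f$. Every plane containing $e$ and $f$ is generated by them and a point of $e^\perp\setminus f^\perp$. By Lemmas~\ref{l:rules}$(i)$ and~\ref{l:reduced}$(iii)$, if $f$ is good in one of these planes, then it is good in all of them. By Lemma~\ref{l:reduced}$(ii)$, the point $f$ is then good in every plane containing it. It remains to note that $f$ and $\bar y$ lie in a subspace of type $\Sym(5)$, and to apply Lemma~\ref{l:rules}$(iv)$.
\end{proof}

The conclusion of Lemma~\ref{l:reduced}$(iii)$ fails for $\SU_4(2)$, so this group needs a separate argument.

\begin{lem}\label{l:U42}
If $G=\SU_4(2)$, then all triples are good.
\end{lem}
\begin{proof}
We realize $D$ as the set of $45$ points of norm $1$ in $\F_3^5$, with an orthonormal basis $\varepsilon_1,\ldots,\varepsilon_5$. These are the points of weight $1$ or $4$. Let $S$ be the set of $36$ points of norm $-1$, which are those of weight $2$ or $5$. For $s\in S$, let $\Sigma_s$ consist of the points of $D$ orthogonal to $s$. For $f\in D$, let $S_f$ consist of the points of $S$ orthogonal to $f$. By Witt's theorem, each of the following facts can be checked on a single representative.
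\begin{itemize}
\item $\Sigma_s$ has type $\Sym(6)$, and every plane lies in exactly one $\Sigma_s$.
\item If $g\in D\setminus\Sigma_s$, then $\Sigma_s(g)=\Sigma_s\cap g^\perp$ consists of three disjoint transpositions.
\item Both $f^\perp$ and $S_f$ are Fischer spaces of type $W(D_4)$. The points of $S_f$ orthogonal to a given point of $f^\perp$ form a subspace with six points, and vice versa.
\end{itemize}
In the space of type $W(D_4)$, proper subspaces have at most six points, and each point is collinear with eight others. So the six-point subspaces are maximal, and the complement of any proper subspace generates the whole space.

Call a pair $(s,f)$ with $f\in\Sigma_s$ good if $f$ is good in $\Sigma_s$. We must show that all pairs are good. By Lemma~\ref{l:rules}, for fixed $s$ the points $f$ giving good pairs form a subspace of $\Sigma_s$. This subspace is all of $\Sigma_s$ if $s$ is orthogonal to $\bar y$ or $\bar z$.

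We claim that, for fixed $f$, the points $s$ giving good pairs form a subspace of $S_f$. A line of $S_f$ has the form $\{s,s+r,s-r\}$ with $r$ singular. The point $e=f+r$ is collinear with $f$ and lies in each of $\Sigma_s$, $\Sigma_{s+r}$, and $\Sigma_{s-r}$. These meet $e^\perp$ in three distinct maximal subspaces. If two of the three pairs are good, then $(d,e;f)$ is good for all $d\in e^\perp$ by Lemma~\ref{l:rules}$(i)$. So the third pair is good, as claimed.

Call $s$ {\it generic} if it is orthogonal to neither $\bar y$ nor $\bar z$, and the sets $\Sigma_s(\bar y)$ and $\Sigma_s(\bar z)$ are disjoint. These six transpositions then form a hexagon, so they generate $\Sigma_s$.

{\it Case $1$: $\bar y\perp\bar z$.} Let $s$ be generic and $ij\in\Sigma_s(\bar z)$. Let $ik\in\Sigma_s(\bar y)$ and $l\notin\{i,j,k\}$. For $u\in K_{ik,jl}$ and $x\in X_{ij}$, we have $\omega(u,y)=\omega(y,z)=\omega(z,x)=0$. Applying Lemma~\ref{l:omega}$(i)$ twice, we get $\omega(u,x;y,z)=0$. So the points of $\Sigma_s(\bar z)$ are good in $\Sigma_s$, and by symmetry so are those of $\Sigma_s(\bar y)$. Hence all points of $\Sigma_s$ are good.

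We may assume that $\bar y=\varepsilon_1$ and $\bar z=\varepsilon_2$. The points of $D$ orthogonal to both are $\varepsilon_3,\varepsilon_4,\varepsilon_5$. So the only points of $S$ not yet covered are $\varepsilon_1\pm\varepsilon_2$. For each $f$, the remaining points of $S_f$ generate $S_f$. Thus all pairs are good.

{\it Case $2$: $\bar y\sim\bar z$.} Let $g$ be the third point of the line. Suppose first that $f\perp\bar y$, say $f=\varepsilon_5$ and $\bar y=\varepsilon_4$. Then $\bar z$ has nonzero coordinates in position $4$ and in some position $i\leq3$. So one of the points $\varepsilon_i\pm\varepsilon_4$ of $S_f$ is orthogonal to $\bar z$. Together with the six points of $S_f$ orthogonal to $\bar y$, it generates $S_f$. Thus all pairs $(s,f)$ with $f\perp\bar y$ are good, and so are those with $f\perp\bar z$. It follows that all pairs with generic $s$ are good.

Now let $s$ be a point that is not generic and is orthogonal to neither $\bar y$ nor $\bar z$. Then $\Sigma_s$ contains a point $h$ orthogonal to $\bar y$ and $\bar z$. The $2$-space spanned by $\bar y$ and $\bar z$ has two further points, $g$ and a singular point $\langle r\rangle$, and $s$ is orthogonal to one of them. It is not orthogonal to $r$, since otherwise $\Sigma_s(\bar y)$ would contain the line $\{h,h+r,h-r\}$. So $s$ is orthogonal to $g$. For $f\neq g$, the points of $S_f$ orthogonal to $g$ form a proper subspace, and hence all pairs $(s,f)$ are good. The pairs $(s,g)$ are then good as well, since the other points of $\Sigma_s$ generate $\Sigma_s$.

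{\it Case $3$: $\bar y=\bar z$.} By the first two cases, $\omega(K,A;y',z')=0$ whenever the axes $y',z'\in X$ lie in distinct blocks. Let $s$ be a point not orthogonal to $\bar y$, and let $ij\in\Sigma_s\setminus\Sigma_s(\bar y)$. Then $ij\sim\bar y$. Choose $ik\in\Sigma_s(\bar y)$ and $l\notin\{i,j,k\}$. Take $u\in K_{ik,jl}$ and $x\in X_{ij}$, and put $y'=y^x$. Since $\omega(u,y)=0$, Lemma~\ref{l:omega} gives
$$\omega(u,x;y,z)=\omega(y,x;u,z)=\omega(x,y';u,z)=\omega(x,u;y',z)+\omega(u,y';x,z)=0.$$
The points outside $\Sigma_s(\bar y)$ generate $\Sigma_s$, so all pairs are good.
\end{proof}

\begin{prop}\label{p:marginal}
The ideal $K$ is marginal. Suppose that $K\neq0$, and let $I$ be the smallest ideal such that $A/I$ is Jordan. Then $I\subseteq A^\perp$ and $IK=0$.
\end{prop}
\begin{proof}
The first statement follows from Lemmas~\ref{l:generic} and~\ref{l:U42}. By Lemma~\ref{l:omega}$(i)$, the map $\omega$ vanishes whenever any one of its four arguments lies in $K$.

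Let $I_0$ be the span of all values of $\omega$. It is $\Gamma$-invariant. Take $a\in X$ and $u\in K\cap A_{1/2}(a)$. The derivation $[L_a,L_u]$ maps $A$ into $K$, so by the Leibniz rule it annihilates $I_0$. Thus $a(ur)=u(ar)$ for all $r\in I_0$. Write $r=\alpha a+r_0+r_{1/2}$ with $r_\lambda\in A_\lambda(a)$ and $\alpha=(a,r)$. Since $u\in A^\perp$, we have $ur_{1/2}\in A_0(a)$. The equality becomes
$$\tfrac{\alpha}{4}u+\tfrac12ur_0=\tfrac{\alpha}{2}u+\tfrac12ur_{1/2}.$$
Hence $ur_0=\frac\alpha2u$ and $ur_{1/2}=0$. Therefore
\begin{equation}\label{eq:scalar}
ur=(a,r)u\qquad\text{for all }u\in K\cap A_{1/2}(a)\text{ and }r\in I_0.
\end{equation}

Since $K\neq0$, there are $d\perp e$ and axes $a\in X_d$, $b\in X_e$ with $ab\neq0$. As $ab\in A_{1/2}(a)\cap A_{1/2}(b)$, we get $(a,r)=(b,r)$ for all $r\in I_0$. By Lemma~\ref{l:reduced}$(i)$, there is a point $f$ with $f\perp d$ and $f\sim e$. For $x\in X_f$ we have $a-a^x\in K\subseteq A^\perp$, and so
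$$(b^x,r)=(b,r^x)=(a,r^x)=(a^x,r)=(a,r)=(b,r).$$
As $x$ runs over $X_f$, the axis $b^x=x^b$ runs over $X_{e^f}$. So each function $(\cdot,r)$ with $r\in I_0$ is constant on this block, and takes the same value at a member of the collinear block $X_e$. Now $I_0$ is $\Gamma$-invariant, $G$ is transitive on collinear pairs, and $D$ is connected. It follows that $(\cdot,r)$ is constant on $X$.

The space $I_0$ is spanned by elements $r=\omega(x,y;p,w)$ with $p\in X$. For these the constant is $(r,p)$, which is zero by Lemma~\ref{l:omega}$(iv)$. Hence $I_0\subseteq A^\perp$, and so $I_0$ is an ideal. By Theorem~\ref{t:solid}, we have $I_0=I$. Finally, $K$ is spanned by the subspaces $K\cap A_{1/2}(a)$ with $a\in X$. So \eqref{eq:scalar} gives $IK=0$.
\end{proof}

\section{Split algebras}\label{sec:split}

In this section, $A$ has a block decomposition over $(G,D)$ that is {\it split}, which means that $K=0$. So if $d\perp e$ and $a\in X_d$, then $\tau_a$ fixes $X_e$ pointwise and commutes with $\tau_b$ for all $b\in X_e$. We determine the Jordan axet $X$.

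\begin{prop}\label{p:sym}
If $G=\Sym(n)$, then $X\simeq X_n(T,c)$ for a Moufang loop $T$ with a cubic function $c$. If $n\geq4$, then $T$ is a group.
\end{prop}
\begin{proof}
Choose an axis $a_i$ in each block $X_{i,i+1}$. The involutions $\tau_{a_i}$ satisfy the Coxeter relations, so they define an action of $\Sym(n)$ on $X$. In this action, the pointwise stabilizer of $\{1,2\}$ fixes $X_{12}$ pointwise. Put $T=X_{12}$, $1=a_1$, and $t^{-1}=t^{(1,2)}$. Define $[i,j,t]=t^w$, where $w$ is any permutation taking $1$ to $i$ and $2$ to $j$. Then $[i,j,t]=[j,i,t^{-1}]$, and $\tau_{[i,j,1]}$ acts as the transposition $(i,j)$.

Define a product on $T$ by $[1,2,s]^{[2,3,t]}=[1,3,st]$. Applying $\Sym(n)$, we obtain
$$[i,j,s]^{[j,k,t]}=[j,k,t]^{[i,j,s]}=[i,k,st]$$
for all distinct $i,j,k$. It follows that $1$ is an identity element, that $(st)t^{-1}=s$, and that $(st)^{-1}=t^{-1}s^{-1}$. So $T$ is a loop with the inverse property.

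Apply $\tau_{[1,2,t]}$ to the equality $[1,2,xy]=[1,3,x]^{[3,2,y]}$. It sends $[1,3,x]$ to $[3,2,x^{-1}t]$ and $[3,2,y]$ to $[1,3,ty^{-1}]$. Hence
$$[1,2,xy]^{[1,2,t]}=[1,2,(ty^{-1})(x^{-1}t)].$$
Taking $x=1$ gives $[1,2,y]^{[1,2,t]}=[1,2,(ty^{-1})t]$. Comparing the two formulas gives the Moufang identity. If $n\geq4$, we apply the commuting maps $\tau_{[1,2,r]}$ and $\tau_{[3,4,t]}$ to $[2,3,s]$ and get $(rs)t=r(st)$.

Put $\beta(s,t)=4([1,2,s],[1,2,t])-2$ and $c(t)=\beta(1,t)$. Inversion and the left and right translations of $T$ are induced by elements of $\Gamma$, so they preserve $\beta$. Therefore $\beta(s,t)=c(s^{-1}t)$, $c(t^{-1})=c(t)$, and
$$c((rs)t)=\beta(s^{-1}r^{-1},t)=\beta(s^{-1},tr)=c(s(tr)).$$
The case $s=1$ gives $c(rt)=c(tr)$. Then $c((rs)t)=c((tr)s)=c(r(st))$. To obtain the last identity in \eqref{eq:cubic}, take $a=[1,2,1]$ and $b=[1,2,t]$ in \eqref{eq:relation}, and pair both sides with $[1,2,s^{-1}]$.
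\end{proof}

For the rest of the section we assume that $G$ is not symmetric. For $e\sim d$, let $T_d^e$ be the group of permutations of $X_d$ generated by the maps $\tau_b\tau_{b'}$ with $b,b'\in X_e$. Proposition~\ref{p:sym} applies to the span of the three blocks on the line through $d$ and $e$. It makes $X_d$ a Moufang loop, with any chosen axis as the identity, and $T_d^e$ is generated by the right translations of this loop. In particular, $T_d^e$ is transitive.

\begin{lem}\label{l:abelian}
The group $T_d=T_d^e$ is abelian and regular on $X_d$, and it does not depend on $e$.
\end{lem}
\begin{proof}
If $e\perp g$, then $T_d^e$ and $T_d^g$ commute. Two commuting transitive groups are regular, and each is the centralizer of the other. By Lemma~\ref{l:reduced}$(i)$, three of the groups $T_d^e$ commute pairwise. So these three coincide with a regular abelian group $T_d$, which is its own centralizer.

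Consider a plane through $d$, labeled so that $d=13$. An axis of $X_{24}$ acts trivially on $X_d$. Conjugating by its involution, we get $T_d^{12}=T_d^{14}$ and $T_d^{23}=T_d^{34}$. Also, $T_d^{12}$ commutes with $T_d^{34}$. So if one of these four groups is $T_d$, then all of them are. Now apply Lemma~\ref{l:reduced}$(ii)$.
\end{proof}

Fix $d\in D$ and $a\in X_d$, and write $T=T_d$. The loop $X_d$ is then the abelian group $T$, and
$$(a^s)^{a^t}=a^{t^2s^{-1}},\qquad (a^s,a^t)=\tfrac14(c(s^{-1}t)+2)$$
for a cubic function $c$ that does not depend on $a$. The group $T$ acts faithfully and linearly on $B_d$. By \eqref{eq:relation}, each $t\in T$ satisfies
\begin{equation}\label{eq:operator}
(t-1)(t^2-c(t)t+1)=0\quad\text{on }B_d.
\end{equation}

\begin{lem}\label{l:trichotomy}
One of the following statements holds.
\begin{enumerate}[$(a)$]
\item Every element of $T$ has order at most $3$.
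\item $T\simeq\F^\times$ and $c(t)=t+t^{-1}$. Moreover, $B_d$ is a sum of three subspaces on which each $t$ acts as $t$, $1$, and $t^{-1}$, respectively.
\item The function $c/2$ is a homomorphism $T\to\{\pm1\}$ whose kernel $T_0$ is a nonzero $\Q$-vector space. Thus $T=T_0$ or $T=T_0\times\{\pm1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:operator}, we have $c(t)=\mu+\mu^{-1}$ for every eigenvalue $\mu\neq1$ of $t$. Moreover, $t$ is unipotent if and only if $c(t)=2$, and $t$ is semisimple if $c(t)\neq\pm2$.

Suppose that $T$ contains a unipotent element $u\neq1$. For each $t\in T$, the operators $t$ and $tu$ have the same eigenvalues and are not both semisimple. Hence $c(t)=c(tu)=\pm2$. If $c(t)=-2$, then \eqref{eq:operator} shows that $t$ and $tu$ act trivially on their common generalized $1$-eigenspace, and so does $u$. Therefore every $t\in T$ has the single eigenvalue $c(t)/2$ on the nonzero subspace $B_d(u-1)$. So $c/2$ is a homomorphism.

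Its kernel $T_0$ is unipotent and hence torsion-free. Let $t\in T_0$ and $k\geq1$, and apply (B4) to $a$ and $a^t$. Define $s\in T_0$ by $a^s=a_{1/k}$. Then $a^{s^j}=a_{j/k}$ for all $j$ by induction, and so $s^k=t$. Thus $T_0$ is divisible and $(c)$ holds.

Now suppose that $1$ is the only unipotent element. If $c(t)=\pm2$, then $t^2$ is unipotent, so $t^2=1$. In particular, all elements of $T$ are semisimple. If $c(t)=-1$, then $t^3=1$. So either $(a)$ holds, or by (B3) the function $c$ takes every value other than $-2$.

In the latter case, choose $s$ with $c(s)=\frac52$. Let $B^{(i)}$ be its eigenspace for the eigenvalue $2^i$, where $i\in\{-1,0,1\}$. Replacing $s$ by $s^{-1}$ if necessary, we may assume that $B^{(1)}\neq0$. Let $t\in T$ have an eigenvalue $\mu$ on $B^{(1)}$ and an eigenvalue $\nu$ on $B^{(i)}$. Applying \eqref{eq:operator} to $ts^k$, we get $2^{ik}\nu\in\{1,2^k\mu,2^{-k}\mu^{-1}\}$ for all but finitely many $k$. This forces $\nu=\mu^i$. So $t$ acts on $B^{(i)}$ as the scalar $\mu^i$, and $t\mapsto\mu$ is an embedding into $\F^\times$ with $c(t)=\mu+\mu^{-1}$. Its image contains all elements other than $-1$, so it is surjective. Thus $(b)$ holds.
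\end{proof}

Let $N$ be the normal subgroup of $\Gamma$ generated by all $\tau_b\tau_{b'}$ with $b$ and $b'$ in the same block. It acts on each $X_e$ as $T_e$. So $N$ embeds in $\prod_eT_e$ and is abelian; we write it additively. Conjugation by $\tau_b$ with $b\in X_e$ induces an automorphism $\sigma_e$ of $N$ that depends only on $e$. Since $N$ is transitive on $X_e$, we have
$$N_e:=N(1-\sigma_e)=\{\tau_b\tau_{b'}\mid b'\in X_e\}.$$
By the formulas of Proposition~\ref{p:sym}, restriction to a collinear block identifies $N_e$ with $T$. Under this identification $c(\tau_b\tau_{b'})=4(b,b')-2$, so conjugation by $\Gamma$ preserves $c$.

If $d\perp e$, then $(1-\sigma_d)(1-\sigma_e)=0$. Now let $\{d,e,f\}$ be a line, and take $a\in X_d$, $b\in X_e$, and $n\in N_d$. Both $\tau_a\tau_b$ and $(\tau_an)\tau_b$ have order $3$. Hence $n+n\sigma_d\sigma_e+n\sigma_e\sigma_d=0$. Since $n\sigma_d=-n$ and $\sigma_e\sigma_d=\sigma_d\sigma_f$, this says that
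\begin{equation}\label{eq:nosign}
n=n\sigma_e+n\sigma_f\qquad\text{for all }n\in N_d.
\end{equation}

\begin{lem}\label{l:exceptional}
In cases $(b)$ and $(c)$ of Lemma~{\em\ref{l:trichotomy}}, the group $G$ is exceptional.
\end{lem}
\begin{proof}
Consider the idempotents $p_d=\frac12(1-\sigma_d)$ acting on $V=N\otimes\Q$. They are nonzero, because $T$ has elements of infinite order. If $d\perp e$, then $p_dp_e=0$. For a line $\{d,e,f\}$, relation \eqref{eq:nosign} gives $\sigma_d\sigma_e+\sigma_e\sigma_d=\sigma_d+\sigma_e+\sigma_f-1$. Equivalently,
$$\tfrac12(p_dp_e+p_ep_d)=\tfrac14(p_d+p_e-p_f).$$
So $d\mapsto p_d$ is a nonzero homomorphism from the rational Matsuo algebra of $(G,D)$ to the Jordan algebra $\End(V)^+$. Now apply Theorem~\ref{t:GMS}.
\end{proof}

\begin{prop}\label{p:weyl}
If $D$ is the Fischer space of $W(\Phi)$, where $\Phi$ has type $E_6$, $E_7$, or $E_8$, then $X\simeq X(\Phi,T,c)$.
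\end{prop}
\begin{proof}
Choose an axis in the block of each simple root. Their involutions satisfy the Coxeter relations, so $W(\Phi)$ acts on $X$. Let $a$ be the axis chosen for a simple root $\alpha_1$. The stabilizer of $\alpha_1$ in $W(\Phi)$ is generated by the reflections in the roots orthogonal to $\alpha_1$. So it fixes the block of $a$ pointwise, and we may define $[\alpha_1w,t]=(a^t)^w$ for $w\in W(\Phi)$ and $t\in T$.

Then $[-\alpha,t^{-1}]=[\alpha,t]$, and $\tau_{[\alpha,1]}$ acts as the reflection in $\alpha$. The group $N$ acts on each block by the translations $[\alpha,s]\mapsto[\alpha,st]$. The required formulas within a block and for orthogonal blocks are already known.

Let $\langle\beta,\alpha\rangle=-1$. We have $[\beta,s]^{[\alpha,1]}=[\alpha+\beta,s]$ and $[\beta,1]^{[\alpha,t]}=[\alpha,t]^{[\beta,1]}=[\alpha+\beta,t]$. So $\tau_{[\alpha,1]}\tau_{[\alpha,t]}$ acts on the block of $\alpha+\beta$ as translation by $t$. Hence $[\beta,s]^{[\alpha,t]}=[\alpha+\beta,st]$, as required.
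\end{proof}

\begin{prop}\label{p:complex}
Suppose that $D$ is the Fischer space of $W\in\{G_{33},G_{34},W(U)\}$, and that case $(b)$ or $(c)$ of Lemma~{\em\ref{l:trichotomy}} holds. Then $X\simeq X(W,V)$, where $V$ is a direct sum of copies of the natural module.
\end{prop}
\begin{proof}
Since $D$ contains an affine plane, there are a line $\{d,e,f\}$ and a point $g$ collinear with all its points. For $h\sim g$, relation \eqref{eq:nosign} shows that $1-\sigma_g$ agrees on $N_h$ with $\sigma_{h^g}$. Take $n\in N_d$. Then $n\sigma_e\in N_f$ and $n\sigma_f\in N_e$. Applying $1-\sigma_g$ to \eqref{eq:nosign}, we get an equality $n_0=n_1+n_2$ in $N_g$, where each $n_i$ is conjugate to $n$ under $\Gamma$.

Thus, for each $t\in T$, there are elements $t_0=t_1t_2$ of $T$, all with the same order and the same value of $c$ as $t$. This is impossible if $T=\F^\times$ and $t=2$. It is also impossible if $t$ is the unique involution of $T_0\times\{\pm1\}$. Hence $T=T_0$ and $c=2$ identically.

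The group $N$ is now torsion-free and is generated by divisible subgroups, so $N=V$ is a $\Q$-vector space. The group $\Gamma/N$ is finite by Theorem~\ref{t:CH}, so $H^2(\Gamma/N,V)=0$ and $\Gamma=\Gamma_1\ltimes V$ for some finite subgroup $\Gamma_1$. Let $\gamma_d\in\Gamma_1$ be the image of the involutions $\tau_a$ with $a\in X_d$. These involutions form a coset of $V(1-\sigma_d)$ inside $\gamma_dV$, and so they are exactly the elements $\gamma_dv$ with $v\in V(1-\sigma_d)$. Also, $\tau_a$ determines $a$, since $b^a=a^b$ for $b$ in a collinear block. It remains to identify the action of the $\sigma_d$ on $V$.

The $\Gamma_1$-module $V$ is a direct sum of irreducible submodules. None of them is trivial, since $V=\sum_d N_d$. Let $V_0$ be one of them. Consider the homomorphism $d\mapsto p_d$ from the rational Matsuo algebra $M$ to $\End(V_0)^+$. Its image consists of operators that are self-adjoint for a positive definite form, so the trace form is positive definite on the image. The pullback of the trace form to $M$ is a nonzero multiple of the Frobenius form. Hence the kernel is $M^\perp$.

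The same argument applies to the natural module $C^n$ of $W$. There the image lies in the Jordan algebra $H_n(C)$ of self-adjoint operators, which has dimension $25$, $36$, or $45$. By the table in Theorem~\ref{t:GMS}, we get $M/M^\perp\simeq H_n(C)$. For $n\geq3$, every Jordan homomorphism from $H_n(C)$ to an associative $\Q$-algebra extends to an associative homomorphism of the matrix algebra $\operatorname{Mat}_n(C)$ \cite{Martindale}. This algebra has only one irreducible module. So $V_0$ is the natural module, with $\sigma_d=1-2p_d$ acting as the reflection $d$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:second}]
The listed algebras have Jordan type $\frac12$ by Section~\ref{sec:families}. They are connected, since axes in collinear blocks are not orthogonal.

Let $A$ satisfy the hypothesis. By Proposition~\ref{p:blocks}, it has a block decomposition over a reduced group $(G,D)$. Let $K$ be the ideal defined in Section~\ref{sec:marginal}. By Lemma~\ref{l:K} and Proposition~\ref{p:marginal}, it is marginal, lies in $A^\perp$, and has the properties stated in Theorem~\ref{t:second}.

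The induced block decomposition $X$ of $A/K$ is split, and $A/K$ is a factor of $M(X)$. If $G$ is symmetric, then Proposition~\ref{p:sym} gives item $(ii)$. Otherwise we consider the three cases of Lemma~\ref{l:trichotomy}.

In case $(a)$, any two distinct axes $a,b\in X$ satisfy either $(a,b)=0$ and $a^b=a$, or $(a,b)=\frac14$ and $a^b=b^a$. The map $a\mapsto\tau_a$ is injective, because $b^a=a^b$ for $b$ in a collinear block. So the closure of the generating set is the Fischer space of a connected $3$-transposition group, which is finite by Theorem~\ref{t:CH}. This gives item $(i)$.

In case $(b)$, Lemma~\ref{l:exceptional} and Propositions~\ref{p:weyl} and~\ref{p:complex} show that $X\simeq X(\Phi,\F^\times,c)$. By the description of the action of $T$ on $B_d$, the axes $[\alpha,t]$ with $t^3=1$ span $A/K$. They form a finite connected Fischer space, so we again obtain item $(i)$.

In case $(c)$, the same three results give item $(iii)$ or item $(iv)$.
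\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rigid}]
Suppose that $M/M^\perp$ is not Jordan. Let $A$ be generated by axes $a_d$ as in the definition of rigidity. The Frobenius form of $A$ is the pullback of the form of $M/M^\perp$. So $A$ is connected and $A/A^\perp\simeq M/M^\perp$. Take the block decomposition of Proposition~\ref{p:blocks}, over a reduced group $(G_1,D_1)$. It is split by Proposition~\ref{p:marginal}.

Each axis $a$ in the closure of the generators has the same image in $M/M^\perp$ as some $a_d$. Then $(a,a_d)=1$, so $a$ and $a_d$ lie in the same block. We obtain a surjection $D\to D_1$ that respects conjugation. By Lemma~\ref{l:reduced}$(i)$, the group $G$ is primitive on $D$, so this map is an isomorphism of Fischer spaces.

By Theorem~\ref{t:GMS}, the group $G$ is neither symmetric nor exceptional. So case $(a)$ of Lemma~\ref{l:trichotomy} holds, and $(a,b)\neq1$ for distinct $a,b\in X$. It follows that $a_d^{\,a_e}=a_{d^e}$ for all $d,e\in D$. By \eqref{eq:product}, the map $d\mapsto a_d$ extends to a homomorphism.

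Conversely, suppose that $M/M^\perp$ is Jordan. Then $G$ is symmetric or exceptional. Section~\ref{sec:families} provides a Jordan axet $X$ over $D$ whose blocks are copies of a nonzero $\Q$-vector space $T$, with $c=2$. The algebra $M(X)$ maps onto $M$, and $X$ contains a closed copy of $D$. Distinct elements of $X$ remain distinct in $M(X)$, because the map $t\mapsto(1,1\otimes t)\in\F\oplus(\F\otimes T)$ annihilates the relations within a block. Let the axes $a_d$ be those of the copy of $D$, except that one of them, $a_f$, is replaced by another element of its block. For a line $\{d,e,f\}$ we then have $a_d^{\,a_e}\neq a_f$. So $M$ is not rigid.
\end{proof}

\section{Examples}\label{sec:examples}

The last identity in \eqref{eq:cubic} says that each sequence $c(st^k)$, $k\in\mathbb{Z}$, satisfies the linear recurrence with characteristic polynomial $(x-1)(x^2-c(t)x+1)$. So the following functions are cubic:
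\begin{itemize}
\item the constant $2$ on any Moufang loop;
\item the trace $\operatorname{tr}$ on the loop of elements of norm $1$ in a composition algebra;
\item the function $\operatorname{tr}^2-2$ on the factor of this loop by $\{\pm1\}$;
\item the function equal to $2$, $-2$, or $-1$ on elements of order $1$, $2$, or $3$, on a group with no other element orders.
\end{itemize}
The last function gives the Matsuo algebras of wreath products. The pullback of a cubic function along a homomorphism is again cubic.

As a vector space, each algebra of Section~\ref{sec:families} is a direct sum, indexed by the blocks, of copies of the factor of $\F T$ by the span of the elements $s(t-1)(t^2-c(t)t+1)$. If $T$ is a $\Q$-vector space and $c=2$, then taking logarithms identifies this factor with $\F\oplus T_\F\oplus S^2T_\F$, where $T_\F=\F\otimes T$.

For instance, $A=M(E_8,\Q,2)$ has dimension $120\cdot3=360$, and $A/A^\perp$ is a Jordan algebra of dimension $36$. The algebra $A$ contains the Matsuo algebra of $W(E_8)$, so it is not Jordan by \cite{DMR}. Suppose that it is a factor of a Matsuo algebra. Since $A$ is finite-dimensional and has a largest proper ideal, we may assume that the corresponding group $(G,D)$ is finite and connected. Then \cite[Theorem~1.1 and Proposition~5.1]{GMS} give $|D|\leq126$, which is impossible. So $A$ is not a factor of a Matsuo algebra.

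Finally, we give an algebra with $K\neq0$. Let $\Phi$ have type $E_8$, and let $M$ be the Matsuo algebra of $W(\Phi)$, with basis $\{d_\alpha\}$. Let $J$ be the Jordan algebra of Hermitian $8\times8$ matrices over $\F[\epsilon]$, where $\epsilon^2=0$ and $\bar\epsilon=-\epsilon$. Both $M$ and $J$ map onto the algebra of symmetric matrices over $\F$, by $d_\alpha\mapsto\frac12\alpha\alpha^T$ and by $\epsilon\mapsto0$. The pairs $(d_\alpha,\frac12vv^*)$ with $v=\alpha+\epsilon\beta$ and $\alpha,\beta\in\Phi$ are axes of the fiber product. They generate a connected algebra that maps onto $M$ and so is not Jordan. As in the proof of Corollary~\ref{c:rigid}, its blocks are indexed by the reflections of $W(\Phi)$. For orthogonal roots $\alpha$ and $\beta$, the axes given by the vectors $\alpha+\epsilon\beta$ and $\beta+\epsilon\beta$ lie in orthogonal blocks. Their product is $(0,\frac\epsilon4(\beta\alpha^T-\alpha\beta^T))$, which is nonzero.

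In this example the algebra is itself a subdirect product of the kind described in Theorem~\ref{t:second}. This suggests the following question.

\begin{Problem}
Is every algebra satisfying the hypothesis of Theorem~{\em\ref{t:main}} a factor of a subdirect product of a Jordan algebra and one of the algebras listed there?
\end{Problem}

\end{document}
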